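\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\D}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\ti}{\widetilde}
\newcommand{\inn}{^{\rm int}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Inverse Boundary Spectral Problem for\\ Branching Riemannian Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

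\begin{document}
\maketitle

{\small We study Riemannian polyhedra of dimension $n\ge2$ in which any number of $n$-simplices may meet along a face. Unique continuation can fail at such a face, and we show that boundary spectral data need not determine the polyhedron. Our main result is that this is exceptional. On every admissible complex, a generic piecewise smooth metric is determined, together with the underlying space, by the spectral data on an arbitrarily small piece of one face. The determination holds among all admissible polyhedra, generic or not.}

\section{Introduction}

Gel'fand's inverse problem asks whether a medium can be recovered from the eigenvalues of its Laplace operator and the boundary values of the eigenfunctions. For smooth Riemannian manifolds it was solved by the boundary control method \cite{Bel,BK} together with Tataru's unique continuation theorem \cite{Tat}; see \cite{KKL}. The method has since been carried to metrics of limited smoothness \cite{AKKLT}, to collapsed limits \cite{KLLY}, and to RCD spaces with a Lipschitz Riemannian regular set \cite{HL}. For smooth manifolds of dimension at least three, uniqueness from zero frequency data has been announced in \cite{OAI}.

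Kirpichnikova and Kurylev \cite{KK} treated media made of several components, which they modelled by Riemannian polyhedra; see also \cite{CHKU} for piecewise smooth isotropic speeds. In \cite{KK} an $(n-1)$-dimensional face lies in at most two $n$-simplices, and the metric jumps across it. The other works above also concern spaces which do not branch. General Riemannian polyhedra \cite{EF} do branch: several sheets may meet along one face, as in a foam or a junction of membranes \cite{Nic}. The one-dimensional case, that of metric graphs, is well developed. Trees are determined from their leaves \cite{Bel2,AK}, graphs with rationally independent edge lengths are determined by their spectra under suitable hypotheses \cite{GS,KN}, and there are counterexamples \cite{BSS}. For $n\ge2$ we know of no uniqueness theorem that allows branching.

The obstacle is easy to see. Let three simplices meet along a face, and let a wave vanish in the first. In the other two it has zero trace and opposite fluxes, but it need not vanish. If the metrics are analytic, the Cauchy--Kovalevskaya theorem always produces such waves locally. So the controllability on which the boundary control method rests is lost. From the first simplex one sees only the sum of the responses of the other two.

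This paper deals with polyhedra with arbitrary branching. Let $\M$ be an admissible finite simplicial complex of dimension $n\ge2$, with a smooth metric $g_i$ on each $n$-simplex $\Om_i$ (precise definitions are in Section \ref{prelim}). By a \emph{face} we mean an $(n-1)$-simplex. The Laplace operator of $(\M,g)$, with Kirchhoff conditions on the faces, has eigenvalues $\lambda_k$ and real orthonormal eigenfunctions $\vp_k$. Put
$$e_\lambda(y,z)=\sum_{\lambda_k=\lambda}\vp_k(y)\vp_k(z).$$
Let $\Gamma$ be a non-empty open subset of the union of the open faces, for instance a small piece of the boundary.

\begin{definition}\label{data}
Two polyhedra $(\M,g)$ and $(\tM,\ti g)$ have the \emph{same spectral data} on $\Gamma$ and $\ti\Gamma$ if there is a homeomorphism $\varkappa:\Gamma\to\ti\Gamma$ such that
$$e_\lambda(z,z')=\ti e_\lambda(\varkappa z,\varkappa z')\quad\text{for all }\lambda\in\R,\ z,z'\in\Gamma.$$
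We say that $(\M,g)$ is \emph{determined from} $\Gamma$ if, for every admissible Riemannian polyhedron with the same data, $\varkappa$ extends to an isometry of $\M$ onto $\tM$.
\end{definition}

Equivalently, the two heat kernels agree on $\Gamma\times\Gamma$. This is weaker than the equivalence of local boundary spectral data in \cite{KK}, since eigenfunctions vanishing on $\Gamma$ are not counted.

Let $\mathfrak M$ be the space of all metrics $g=(g_i)$ on $\M$, with the $C^\infty$ topology. Let $\mathfrak M_c$ be the subspace of \emph{continuous} metrics, for which the $g_i$ induce the same metric on every common simplex. Our main result is the following.

\begin{theorem}\label{main}
Let $\M$ be any admissible complex of dimension $n\ge2$. The metrics $g$ for which $(\M,g)$ is determined from every $\Gamma$ form a residual subset of $\mathfrak M$. The continuous ones form a residual subset of $\mathfrak M_c$.
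\end{theorem}

Some exceptional metrics have to be excluded, even under the jump condition of \cite{KK}.

\begin{theorem}\label{counter}
For every $n\ge2$ there are non-isometric, piecewise flat, admissible polyhedra which have the same eigenvalues, with multiplicity, and the same eigenfunction traces on the boundary. The metrics may be taken continuous. They may also be taken so that the simplices at each branching face induce pairwise different metrics at every point of it.
\end{theorem}

We deduce Theorem \ref{main} from a criterion which applies to an individual polyhedron.

\begin{definition}\label{indep}
Let $\Om_i$, $i\in\mathcal L$, be some of the $n$-simplices containing a face $\gamma$. They are \emph{independent} if the following holds. Let $\mathcal O\subset\R\times\gamma\inn$ be open, and let $u_i$ be smooth solutions of $\p_t^2u_i=\Delta_{g_i}u_i$ near $\mathcal O$ in $\R\times\Om_i$. If
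$$u_i=0\quad(i\in\mathcal L),\qquad \sum_{i\in\mathcal L}\p_\nu u_i\,dS_i=0\qquad\text{on }\mathcal O,$$
then $\p_\nu u_i=0$ on $\mathcal O$ for every $i\in\mathcal L$.

The polyhedron is \emph{transparent from} $\Gamma$ if, starting with no marks, all $n$-simplices can be marked by repeating the following move. Choose a face which meets $\Gamma$ or lies in a marked simplex, and at which the unmarked simplices are independent; then mark these simplices.
\end{definition}

\begin{theorem}\label{crit}
If $(\M,g)$ is transparent from $\Gamma$, then it is determined from $\Gamma$.
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Nothing is assumed about $(\tM,\ti g)$ except admissibility. Its topology, triangulation and branching are arbitrary, and it is not assumed to have any unique continuation property.

\item A single simplex is always independent. So Theorem \ref{crit} holds for \emph{all} metrics whenever the marking can be done one simplex at a time. This covers non-branching polyhedra observed on the boundary, and thus contains the theorem of \cite{KK}. It also covers manifolds glued along boundary components in the pattern of a tree, observed at all free ends but one. Marking one simplex at a time is analogous to the infection rule for spin networks in \cite{BM}.

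\item The proof has two new ingredients. First, independence is generic when $n\ge2$, although two analytic sheets, or two edges of a graph, are never independent. Second, unique continuation passes from $\M$ to any polyhedron with the same data, by a count of first order jets on a face. The use of finite speed against unique continuation comes from the boundary control method, and the simplex by simplex scheme from \cite{KK}. The category argument is in the spirit of Lewy \cite{Lewy} and uses oscillating boundary values as in \cite{KV}. The jet argument is modelled on Peetre's theorem \cite{Pee}.
\end{enumerate}

Section \ref{prelim} fixes the setting. Generic independence is proved in Section \ref{waves}. In Section \ref{crossing} we show how to cross one face, and in Section \ref{global} we prove Theorems \ref{crit} and \ref{main}. Section \ref{further} contains the proof of Theorem \ref{counter}, two complements, and open problems.

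\section{Preliminary constructions}\label{prelim}

\subsection{Admissible Riemannian polyhedra}

Let $\M$ be a finite connected simplicial complex which is the union of its closed $n$-simplices $\Om_i$. Write $\M\inn=\bigcup\Om_i\inn$ and $\M^{\rm reg}=\M\setminus\M^{n-2}$, where $\M^{n-2}$ is the $(n-2)$-skeleton. Following \cite{EF}, we call $\M$ \emph{admissible} if $U\cap\M^{\rm reg}$ is connected for every connected open $U\subset\M$. A face may lie in any number of $n$-simplices.

A metric $g$ consists of Riemannian metrics $g_i$, smooth on the closed simplices $\Om_i$. Both $\mathfrak M$ and $\mathfrak M_c$ are open subsets of Fr\'echet spaces, and so are Baire spaces. The distance $d$ is the infimum of the lengths of paths made of finitely many smooth arcs, each lying in one $\Om_i$ and measured with $g_i$.

The space $H^1(\M)$ consists of the functions which are $H^1$ on each $\Om_i$ and whose traces agree on common faces. If $f\in H^1(\M)$ and $|\nabla f|\le1$ a.e., then $f$ is $1$-Lipschitz on each $\Om_i$, and it is continuous on $\M$ by admissibility. Since $d(\cdot,y')$ is such a function,
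\begin{equation}\label{dual}
d(y,y')=\max\{f(y)-f(y'):\ f\in H^1(\M),\ |\nabla f|\le1\ \text{a.e.}\}.
\end{equation}

\subsection{Normal coordinates and books}

A point $z_0$ in the interior of a face has a neighbourhood consisting of $m\ge1$ \emph{pages} $P_i=\beta\times[0,r_0)$, one in each simplex containing the face. They are glued along the \emph{binding} $\beta$, a small ball in the face. In boundary normal coordinates $(y',r)$,
$$g_i=dr^2+h_i(y',r),\qquad \sigma_i:=(\det h_i)^{1/2},$$
where the coordinates $y'$ on $\beta$ are common to all pages. If $z_0\in\M\inn$ and $\beta$ is a piece of a smooth hypersurface through $z_0$, the same description holds with $m=2$. In either case we call the neighbourhood a \emph{book}. Definition \ref{indep} applies equally to pages.

A path from a page to the binding must first leave the open page. Hence, for $y=(y',r)$ close to $z_0$ and $z\in\beta$,
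\begin{equation}\label{foot}
d(y,z)\ge r,\quad\text{with equality only for }z=y'.
\end{equation}

\subsection{Laplace operator}

Let $A=-\Delta$ be the self-adjoint operator in $L^2(\M)$ given by the form $\int|\nabla w|^2$ on $H^1(\M)$, with the Riemannian volume. Its spectrum is discrete, and its kernel consists of the constants. Put $\D=\bigcap_kD(A^k)$.

Translations in $y'$ preserve the gluing of a book, so the usual regularity proof by tangential difference quotients applies. Thus the restrictions $w_i$ of $w\in\D$ to the pages are smooth up to $\beta$, and
\begin{equation}\label{kirch}
w_1=\dots=w_m,\qquad \sum_i\sigma_i\p_rw_i=0\qquad\text{on }\beta.
\end{equation}
Rescaling the regularity estimate gives, for $z\in\beta$, $|\alpha|\le1$ and small $\ve$,
\begin{equation}\label{scaled}
|\p^\alpha w_i(z)|\le C\ve^{-n/2-|\alpha|}\sum_{k=0}^n\ve^{2k}\|A^kw\|_{L^2(\M)}.
\end{equation}

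Conversely, let Cauchy data in $C_0^\infty(\beta)$ satisfying \eqref{kirch} be given on each page. Solve $\Delta w_i=0$ as a formal power series in $r$. Borel's lemma gives a function $w$, supported in the book, with these Cauchy data and with $\Delta w_i$ flat on $\beta$. Then $w\in\D$. In particular $\D$ separates the points of $\M^{\rm reg}$.

The \emph{jet} of $w\in\D$ at $z\in\beta$ is the list of its value, its $n-1$ tangential derivatives, and the $m$ numbers $\p_rw_i(z)$. By the construction just given, \eqref{kirch} is the only constraint on it. Hence
\begin{equation}\label{dim}
\text{the jets of $\D$ at $z$ form a vector space of dimension }n+m-1.
\end{equation}

\subsection{Waves}

By a \emph{wave} we mean $u(t)=\cos(t\sqrt A)f$ with $f\in\D$. For any $f\in L^2$, the energy inequality and the bound $|\nabla d(\cdot,\supp f)|\le1$ give finite speed of propagation:
$$\supp\cos(t\sqrt A)f\subset\{y:\ d(y,\supp f)\le|t|\}.$$

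We use Tataru's theorem \cite{Tat} in its global form, see \cite{KKL,LL}. Let an $H^1_{\rm loc}$ function solve the wave equation on $(-T,T)\times N$, where $N$ is a smooth Riemannian manifold, and let it vanish on $(-T,T)\times V$ with $V$ open. Then it vanishes wherever $|t|+d_N(y,V)<T$. Extending the metric of a page smoothly across the binding, and the solution by zero, we obtain the following.

\begin{lemma}\label{tataru}
Suppose that a wave $u$ satisfies $u_i=\p_ru_i=0$ on $(-T,T)\times\beta'$, where $\beta'\subset\beta$ is open. Then $u(0)$ vanishes at all points which are joined to $\beta'$ by a path of length less than $T$ in the page $P_i$. If $P_i$ borders a face of a simplex, the same holds for paths in that simplex.
\end{lemma}

\section{Waves near branching faces}\label{waves}

\subsection{Evanescent waves}

Let $P$ be a page, let $y_1$ be one of the coordinates on $\beta$, and let $p(y')>0$ be the length of $dy_1$ in the metric $h(y',0)$.

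\begin{lemma}\label{wkb}
Let $v\in C_0^\infty(\R\times\beta)$ and $L\in\mathbb N$. There are smooth functions $\Theta(y)$ and $v_k(t,y)$ such that, as $\Lambda\to\infty$, the function
$$V=e^{i\Lambda\Theta}\sum_{k=0}^{L}\Lambda^{-k}v_k$$
satisfies $V|_{r=0}=e^{i\Lambda y_1}v$ and $(\p_t^2-\Delta)V=O(\Lambda^{-L})$ uniformly. The $v_k$ are supported in an arbitrarily thin layer over $\supp v$, and there $\Theta=y_1+ipr+O(r^2)$ and ${\rm Im}\,\Theta\ge cr$ with $c>0$.
\end{lemma}

\begin{proof}
The eikonal and transport equations are
$$\langle d\Theta,d\Theta\rangle=0,\qquad i\big(2\langle d\Theta,dv_k\rangle+v_k\Delta\Theta\big)=(\p_t^2-\Delta)v_{k-1},\qquad v_{-1}=0.$$
On $r=0$ prescribe $\Theta=y_1$, $\p_r\Theta=ip$, $v_0=v$, and $v_k=0$ for $k\ge1$. Since $\p_r\Theta\ne0$, the equations determine the Taylor series in $r$ recursively. Apply Borel's lemma and cut off in $r$. The errors in the equations are flat at $r=0$, and $r^Ne^{-c\Lambda r}=O(\Lambda^{-N})$ for every $N$.
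\end{proof}

\subsection{Generic independence}

A solution with zero trace has a flux which is almost orthogonal to $e^{i\Lambda y_1}$. We spoil this in one page by a small ripple of the mean curvature. The other pages cannot compensate for it.

\begin{proposition}\label{generic}
For $g$ in a residual subset of $\mathfrak M$, and also for $g$ in a residual subset of $\mathfrak M_c$, the simplices containing any given face are independent.
\end{proposition}

\begin{proof}
\emph{Step 1: a countable family of closed sets.} Fix a face $\gamma$, contained in $\Om_1,\dots,\Om_m$. Fix a small ball $\beta\Subset\gamma\inn$, half-balls $N_i\subset\Om_i$ with flat side $\beta$, an open interval $I$, a real function $\chi\in C_0^\infty(I\times\beta)$, and an integer $N_0$. Put
$$Q_i(u,V)=\int_I\int_{N_i}\big(\p_tu\,\p_tV-\langle\nabla u,\nabla V\rangle\big)\,d{\rm vol}\,dt.$$
A weak solution $u_i\in H^1(I\times N_i)$ of the wave equation has a flux $\psi_i$, which is the distribution on $I\times\beta$ defined by
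$$\langle\psi_i,V|_{I\times\beta}\rangle=Q_i(u_i,V).$$
Here $V$ is smooth up to $\beta$ and vanishes near the rest of the boundary of $I\times N_i$.

Let $F$ be the set of metrics for which there are real weak solutions $u_i$ with
\begin{equation}\label{bad}
\|u_i\|_{H^1}\le N_0,\qquad u_i|_{I\times\beta}=0,\qquad\sum_i\psi_i=0,\qquad\langle\psi_1,\chi\rangle=1.
\end{equation}
The norms are taken in fixed affine coordinates. All the conditions survive weak convergence of the $u_i$ together with uniform convergence of the metrics. Hence $F$ is closed.

Let $\beta$, $N_i$ and $I$ run through countable families of arbitrarily small neighbourhoods, and let $\chi$ run through a countable dense set. Allow every $N_0$, every face, and every choice of the first simplex. If independence fails for $g$, then $g$ lies in one of the resulting countably many sets $F$. It remains to prove that $F$ has empty interior.

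\emph{Step 2: the perturbation.} Fix $g$ and an integer $K\ge2n+4$. In the normal coordinates of $g$ in $\Om_1$, replace $g_1$ by
$$g_1^\Lambda=dr^2+(1+\omega)^{2/(n-1)}h_1,\qquad\omega=\ve\,r\,\vartheta(y)\cos\Lambda y_1,\qquad\ve=\Lambda^{-K-1}.$$
Here $\vartheta$ is a cut-off function in $N_1$, equal to $1$ near the projection of $\supp\chi$ to $\beta$. Leave the other $g_i$ unchanged. Then $g^\Lambda\to g$ in $C^K$, and no metric induced on a face has changed. So, as $K$ is arbitrary, it suffices for both $\mathfrak M$ and $\mathfrak M_c$ to show that $g^\Lambda\notin F$ when $\Lambda$ is large.

Suppose that \eqref{bad} holds for $g^\Lambda$. All constants below are independent of $\Lambda$. Write $Q_i$ for the forms of $g$, and $Q_1^\Lambda$ for the form of $g_1^\Lambda$. Let $p$ refer to the first page. On every page take the function $V_i$ of Lemma \ref{wkb} for the unperturbed metric, with $v=p\chi$ and $L=K+4$. We arrange that $\vartheta=1$ on $\supp V_1$.

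Since $u_i$ has zero trace, integration by parts gives $Q_i(u_i,V_i)=O(\Lambda^{-L})$ for all $i$. The $V_i$ have a common boundary value and the fluxes sum to zero, so
$$Q_1^\Lambda(u_1,V_1)=-\sum_{i\ge2}Q_i(u_i,V_i)=O(\Lambda^{-L}).$$
Therefore
\begin{equation}\label{small}
(Q_1^\Lambda-Q_1)(u_1,V_1)=O(\ve\Lambda^{-3}).
\end{equation}

\emph{Step 3: a direct evaluation.} We drop the index $1$ from $u,V,h,\sigma,\psi$. For $\zeta\in C_0^\infty(I)$ put $U_\zeta=\int u\zeta\,dt$. Then $\Delta_{g^\Lambda}U_\zeta=U_{\zeta''}$, and $U_\zeta=0$ on $\beta$. The metrics $g^\Lambda$ are bounded in $C^K$. Iterating the boundary regularity estimate for the Dirichlet problem, we get
$$\|U_\zeta\|_{C^2}\le C\|\zeta\|_{C^K}\qquad\text{on }\supp\vartheta.$$
We apply this with $\zeta$ equal to the amplitudes $v_k(\cdot,y)$ and their derivatives. After integration in $t$ against them, $u$ and its tangential derivatives are $O(r)$, and $\sigma\p_ru=\psi+O(r)$. Also, the function $\Psi(y')=\int\psi\chi\,dt$ is bounded in $C^1$, and $\int\Psi\,dy'=1$.

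The volume density of $g_1^\Lambda$ is $(1+\omega)\sigma$. Hence the left side of \eqref{small} equals
$$-\int\Big(\omega\,u\,\p_t^2V+\omega\,\p_ru\,\p_rV+\omega'\,h^{ab}\p_au\,\p_bV\Big)\sigma\,dt\,dy'\,dr,$$
where $\omega'=(1+\omega)^{1-2/(n-1)}-1=O(\ve r)$ and the indices $a,b$ are tangential. The first and third terms are bounded by $C\ve\int r^2\Lambda e^{-c\Lambda r}dr=O(\ve\Lambda^{-2})$. In the second term,
$$\p_rV=-\Lambda p^2\chi\,e^{i\Lambda y_1-\Lambda pr}+O\big((1+\Lambda r+\Lambda^2r^2)e^{-c\Lambda r}\big),$$and the same bound holds for all $t$-derivatives of the remainder. This remainder, and the error $O(r)$ in $\sigma\p_ru$, contribute $O(\ve\Lambda^{-2})$. Since $\int_0^\infty re^{-\Lambda pr}dr=(\Lambda p)^{-2}$, we are left with
$$\frac{\ve}{\Lambda}\int\Psi\,e^{i\Lambda y_1}\cos\Lambda y_1\,dy'+O(\ve\Lambda^{-2})=\frac{\ve}{2\Lambda}+O(\ve\Lambda^{-2}).$$
For large $\Lambda$ this contradicts \eqref{small}.
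\end{proof}

\section{Crossing a face}\label{crossing}

From now until the end of the proof of Theorem \ref{crit}, $(\M,g)$ is transparent from $\Gamma$, and $(\tM,\ti g)$ is an admissible polyhedron with the same data. Objects belonging to $\tM$ carry a tilde.

\subsection{The transfer operator}

\begin{lemma}\label{transfer}
There is an operator $J:L^2(\M)\to L^2(\tM)$ such that $J^*J=I$, $J\Phi(A)=\Phi(\ti A)J$ for every bounded function $\Phi$, and
\begin{equation}\label{trace}
(J^*\ti w)(z)=\ti w(\varkappa z),\qquad z\in\Gamma,\quad\ti w\in\tD.
\end{equation}
In particular $J\D\subset\tD$ and $J^*\tD=\D$. Moreover, $\varkappa$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $\vp$ be an eigenfunction of $A$, with eigenvalue $\lambda$, which vanishes on $\Gamma$. Follow the marking of Definition \ref{indep}, and assume that $\vp$ vanishes on the simplices marked so far. At the next face, the wave $\cos(t\sqrt\lambda)\vp$ vanishes on an open subset, and by \eqref{kirch} the fluxes from the unmarked simplices sum to zero there. By independence and Lemma \ref{tataru}, $\vp$ vanishes on these simplices too. Thus $\vp=0$.

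It follows that the functions $e_\lambda(\cdot,z)$, $z\in\Gamma$, span the eigenspace of $\lambda$. Their Gram matrix is $e_\lambda(z,z')$. Hence $Je_\lambda(\cdot,z)=\ti e_\lambda(\cdot,\varkappa z)$ defines an isometric map of this eigenspace into the corresponding one of $\ti A$. Take the direct sum over $\lambda$. For an eigenfunction $\ti\vp$ with eigenvalue $\lambda$,
$$(J^*\ti\vp)(z)=\langle\ti\vp,Je_\lambda(\cdot,z)\rangle=\ti\vp(\varkappa z).$$
By \eqref{scaled}, this gives \eqref{trace}. Finally, the restrictions of $\tD$ to $\ti\Gamma$ include all test functions, so \eqref{trace} shows that $\varkappa$ is smooth. Taking $\ti w=Jw$ shows the same for $\varkappa^{-1}$.
\end{proof}

We do not yet know that $J$ is onto.

\subsection{Identification of the pages}

Let $\B\subset\M$ and $\ti\B\subset\tM$ be books with $m$ and $\ti m$ pages. Suppose that their bindings are identified by a diffeomorphism, and call both of them $\beta$. We say that $P_i$ is \emph{matched} with $\ti P_j$ if, in normal coordinates,
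$$h_i=\ti h_j\qquad\text{and}\qquad(J^*\ti w)_i=\ti w_j\quad\text{for all }\ti w\in L^2(\tM).$$

\begin{lemma}\label{cross}
Let $z_0\in\beta$, and let $\mathcal K$ be a possibly empty set of pages of $\B$. Assume that
\begin{itemize}
\item[(a)] $J^*\ti w=\ti w$ on $\beta$ for all $\ti w\in\tD$;
\item[(b)] each page in $\mathcal K$ is matched with a page of $\ti\B$;
\item[(c)] the remaining pages of $\B$ are independent.
\end{itemize}
Then, after shrinking the books around $z_0$, every page of $\B$ is matched with a page of $\ti\B$.
\end{lemma}

\begin{proof}
\emph{Step 1: $m=\ti m$.} For $k>0$ put $\|w\|_k^2=\int(|\nabla w|^2+k^2w^2)$. For $f\in C_0^\infty(\beta)$, let $v\in H^1(\M)$ represent the functional $w\mapsto\int_\beta fw\,dy'$ in this norm. The space $\tD$ is dense in $H^1(\tM)$. So, by (a) and the intertwining property, $Jv$ represents the same functional on $\tM$. Therefore the number
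$$R_k(f)=\|v\|_k^2=\max_{w\in H^1}\Big(2\int_\beta fw\,dy'-\|w\|_k^2\Big)$$
is the same for both polyhedra.

Take $f_k(y')=f(k(y'-z_0))$ with $f\in C_0^\infty(\R^{n-1})$, and substitute $w=k^{-1}W(k(y'-z_0),kr)$. As $k\to\infty$, the rescaled book converges to $m$ half-spaces with the constant metrics $dr^2+h_i(z_0,0)$. Then $k^nR_k(f_k)$ converges to the number $R_1(f)$ for this flat book. Indeed, the lower bound follows by using compactly supported $W$. For the upper bound, the rescaled maximizers are bounded in $H^1_{\rm loc}$ by the trace inequality, and the energy is weakly lower semicontinuous. By the Fourier transform in $y'$, the limit is
$$(2\pi)^{1-n}\int\frac{|\hat f(\xi)|^2}{N(\xi)}\,d\xi,\qquad N(\xi)=\sum_{i=1}^m(\det q_i)^{-1/2}\sqrt{1+q_i(\xi)},$$
where $q_i$ is the quadratic form dual to $h_i(z_0,0)$. As $f$ is arbitrary, $N=\ti N$.

Restrict this identity to a line on which distinct forms among the $q_i,\ti q_j$ remain distinct. The functions $\sqrt{1+as^2}$ with different $a>0$ are linearly independent. So each form occurs equally often among the $q_i$ and among the $\ti q_j$. In particular $m=\ti m$.

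\emph{Step 2: from $\tM$ to $\M$.} Call a wave \emph{silent} on an open set $\mathcal O\subset\R\times\beta$ if its jet vanishes at every point of $\mathcal O$. Let $\ti u$ be a wave on $\tM$; then $u=J^*\ti u$ is a wave on $\M$. We claim that
\begin{equation}\label{one}
\ti u\text{ silent on }\mathcal O\quad\Longrightarrow\quad u\text{ silent on }\mathcal O.
\end{equation}
By (a), $u=0$ on $\mathcal O$. By (b), the fluxes of $u$ from the pages in $\mathcal K$ vanish there. By \eqref{kirch}, the other fluxes sum to zero, and by (c) each of them vanishes.

\emph{Step 3: from $\M$ to $\tM$.} Fix $z\in\beta$. We first show that if $\ti w\in\tD$ has zero jet at $z$, then so has $J^*\ti w$.

Let $\Phi(s)=\int\phi(t)\cos(ts)\,dt$, where $\phi\in C_0^\infty(-1,1)$ and $\int\phi=1$. Write $\ti w=\ti f_1+\ti f_2$, where $\ti f_1$ is the restriction of $\ti w$ to the ball of radius $2\ve$ about $z$. Since the jet of $\ti w$ vanishes, $\|\ti f_1\|\le C\ve^{n/2+2}$. By \eqref{scaled}, the jet of $\Phi(\ve\sqrt A)J^*\ti f_1$ at $z$ is $O(\ve)$.

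By finite speed, the function $\Phi(\ve\sqrt{\ti A})\ti f_2\in\tD$ vanishes near $z$, and its wave is silent near $(0,z)$. By \eqref{one}, the function $\Phi(\ve\sqrt A)J^*\ti f_2$ has zero jet at $z$. So the jet of $\Phi(\ve\sqrt A)J^*\ti w$ is $O(\ve)$. As $\ve\to0$, this function converges to $J^*\ti w$ in every $D(A^k)$, which proves the assertion.

Thus $J^*$ induces a linear map from the jets of $\tD$ at $z$ to the jets of $\D$ at $z$. This map is onto, because $J^*\tD=\D$. By \eqref{dim} and Step 1, the two spaces have the same dimension, so the map is injective. This gives the converse of \eqref{one}:
\begin{equation}\label{two}
J^*\ti u\text{ silent on }\mathcal O\quad\Longrightarrow\quad\ti u\text{ silent on }\mathcal O.
\end{equation}

\emph{Step 4: $J$ preserves normal coordinates.} Let $S\subset\tM\times\M$ be the support of the kernel of $J$. That is, $(x,y)\notin S$ if $\langle Jf,\ti f\rangle=0$ for all $f$ and $\ti f$ supported in some fixed neighbourhoods of $y$ and $x$. By density it suffices to test with $f\in C_0^\infty(\M\inn)$ and $\ti f\in C_0^\infty(\tM\inn)$.

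Let $(x,y)\in S$, where $y=(y',r)\in P_i$ is close to $z_0$ and $r>0$. Suppose that $\ti d(x,y')>T>r$. If $\ti f$ is supported close enough to $x$, its wave is silent on $(-T,T)\times\beta'$ for a fixed neighbourhood $\beta'$ of $y'$. By \eqref{one} and Lemma \ref{tataru}, $J^*\ti f$ vanishes on a fixed neighbourhood of $y$. This contradicts $(x,y)\in S$. Hence $\ti d(x,y')\le r$. So $x=(x',\ti r)$ lies in $\ti\B$, and $\ti r\le r$ by \eqref{foot}.

Now exchange the roles of the two polyhedra, applying \eqref{two} to waves of the form $\ti u=Ju$. The same argument gives $d(y,x')\le\ti r$. Altogether $r\le d(y,x')\le\ti r\le r$, and \eqref{foot} yields $\ti r=r$ and $x'=y'$.

\emph{Step 5: the matrix of $J$.} Shrink the books around $z_0$. By Step 4, if $f$ is supported in the open page $P_i$, then $Jf$ is supported in $\ti\B$, and each map $f\mapsto(Jf)_j$ does not increase supports in normal coordinates. A bounded operator on $L^2$ with this property is a multiplication. So $(Jf)_j=b_{ji}f$. The functions $b_{ji}$ are smooth for $r>0$, since $J\D\subset\tD$, and
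$$\Delta_{\ti g_j}(b_{ji}f)=b_{ji}\Delta_{g_i}f$$
for all test functions $f$ in the open page. Where $b_{ji}\ne0$, the second order terms give $\ti g_j=g_i$, and the first order terms then give $db_{ji}=0$. So each $b_{ji}$ is constant, and if it is nonzero, then $\ti h_j=h_i$ on the whole page. Since $J$ is isometric and $m=\ti m$, the matrix $(b_{ji})$ is orthogonal.

The columns belonging to $\mathcal K$ are coordinate vectors, by (b). Suppose that some row has nonzero entries in two other columns $i$ and $i'$. Then $h_i=h_{i'}$. Take a positive harmonic function in a small half-ball of $P_i$ which vanishes on the binding. Its flux is nonzero by Hopf's lemma. This function on $P_i$, its negative on $P_{i'}$, and zero on the other pages contradict (c).

Hence $(b_{ji})$ is a signed permutation matrix. Passing to the adjoint, we get $(J^*\ti w)_i=\pm\ti w_j$ for the corresponding pairs of pages. By (a), all the signs are positive.
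\end{proof}

\section{Global isometry}\label{global}

\subsection{Continuation inside a simplex}

The triangulations of $\M$ and $\tM$ need not correspond, so some care is required. Let $G$ be the set of points $y\in\M\inn$ having a neighbourhood on which there is an isometry $X$ onto an open subset of $\tM\inn$ such that
\begin{equation}\label{ident}
J^*\ti w=\ti w\circ X\qquad\text{for all }\ti w\in L^2(\tM).
\end{equation}
The spaces $\tD$ and $\D=J^*\tD$ separate points. So the local maps fit together into an injective local isometry $X:G\to\tM\inn$. The interior of a matched page lies in $G$.

For $n$-simplices $\Om\subset\M$ and $\tOm\subset\tM$, let $C(\Om,\tOm)$ be the closure in $\Om\times\tOm$ of the set of pairs $(y,X(y))$ lying in that product.

\begin{lemma}\label{extend}
Let $(y,x)\in C=C(\Om,\tOm)$.
\begin{itemize}
\item[(i)] If $y\in\Om\inn$ and $x\in\tOm\inn$, then $y\in G$ and $X(y)=x$.
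\item[(ii)] Suppose that no point of $C$ near $(y,x)$ lies in $\p\Om\times\tOm\inn$. Then there are a compact neighbourhood $V$ of $x$ in $\tOm$ and a smooth isometric embedding $Y:V\to\Om$ such that $Y=X^{-1}$ on $V\cap\tOm\inn$. Over a neighbourhood of $x$, the set $C$ is the graph of $Y$.
\end{itemize}
Statement (ii) also holds with the roles of $\Om$ and $\tOm$ exchanged.
\end{lemma}

\begin{proof}
(i) Choose $\rho>0$ below the injectivity radii, and below the distances to $\p\Om$ and $\p\tOm$, at all points near $y$ and $x$. Take $y_1\in G$ with $(y_1,X(y_1))$ close to $(y,x)$. Let $s\le\rho$ be the largest radius such that the open ball $B(y_1,s)$ lies in $G$ and $X$ is given on it by the two exponential maps.

Suppose that $s<\rho$. Near each point of the sphere of radius $s$, both polyhedra are books with two pages, and the inner pages are matched. Condition (a) of Lemma \ref{cross} holds by continuity, and (c) concerns a single page. So the outer pages are matched too. By compactness of the sphere, $s$ can be increased. Therefore $s=\rho$, and $B(y_1,\rho)$ contains $y$.

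(ii) Take $V$ small and convex in the affine structure of $\tOm$. Take $y_1\in G$ with $X(y_1)\in V$ and $(y_1,X(y_1))$ close to $(y,x)$. Continue $X^{-1}$ along a segment from $X(y_1)$ to any point of $V\cap\tOm\inn$. The lifted path has the same length, so it stays near $y$. At a first point of failure it would converge, giving a point of $C$ whose second component is in $\tOm\inn$. By hypothesis the first component is in $\Om\inn$, and by (i) the continuation does not fail.

Thus $Y=X^{-1}$ is defined on $V\cap\tOm\inn$, with values in $\Om\inn$. Its first derivatives in affine coordinates are bounded. A local isometry satisfies
$$\p_a\p_bY^c=\ti\Gamma_{ab}^{\,e}\,\p_eY^c-\Gamma^c_{ef}(Y)\,\p_aY^e\,\p_bY^f,$$
with the Christoffel symbols of the two metrics. By induction all derivatives of $Y$ are bounded. So $Y$ extends to a smooth immersion of $V$, which is an embedding after $V$ is shrunk. The statement about the graph follows from the injectivity of $X$. The proof with the roles exchanged is the same.
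\end{proof}

\begin{lemma}\label{simplex}
Suppose that $G$ meets the $n$-simplex $\Om$. Then:
\begin{itemize}
\item[(i)] $\Om\setminus G$ has measure zero;
\item[(ii)] each face $\gamma$ of $\Om$ has an open dense set of points at which a small page in $\Om$ is matched with a page of a book in $\tM$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G'$ be the closure of $G\cap\Om$ in $\Om\inn$. For each $y\in G'$ we have $(y,x)\in C(\Om,\tOm)$ for some $\tOm$ and $x$, and Lemma \ref{extend}(ii) applies to all such pairs. By compactness, $G'$ is locally covered by finitely many sets $Y(V)$. Hence $G'\setminus G$ has measure zero.

Let $E$ be the set of $y\in G'$ which are paired in this way with some $x\in\tM^{n-2}$. It is closed in $\Om\inn$, and is locally covered by finitely many smooth images of $(n-2)$-simplices. So $\Om\inn\setminus E$ is connected.

Let $y\in G'\setminus(G\cup E)$. By Lemma \ref{extend}(i), the corresponding point $x$ lies in an open face. The map $Y$ takes a page at $x$ onto one side of a smooth hypersurface through $y$. Regard a neighbourhood of $y$ as a book with two pages. One of them is matched, so by Lemma \ref{cross} both are, and $y$ is an interior point of $G'$. Thus $G'\setminus E$ is non-empty, open and closed in $\Om\inn\setminus E$. This proves (i).

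(ii) The set in question is open. We find a point of it in an arbitrary ball $\beta\subset\gamma\inn$. Suppose first that $(z,x)\in C(\Om,\tOm)$ for some $z\in\beta$, some $\tOm$, and some $x\in\tOm\inn$. Apply Lemma \ref{extend}(ii) with the roles exchanged. Then $X$ extends to a smooth isometric embedding of a page at $z$ into $\tOm\inn$. Its image is one page of a book with two pages, as required.

Otherwise Lemma \ref{extend}(ii) applies to every pair $(z,x)\in C(\Om,\tOm)$ with $z\in\beta$. By (i), every $z\in\beta$ occurs in such a pair. So a closed ball in $\beta$ is covered by finitely many compact sets $Y(V\cap\ti\gamma)$, where $\ti\gamma$ is a face of $\tM$. One of them contains an open subset of $\gamma$. We can shrink this subset so that it avoids $Y(V\cap\tM^{n-2})$. Near a point of it, $Y$ maps $\ti\gamma$ onto $\gamma$, and therefore maps a page at $\ti\gamma$ isometrically onto a page at $\gamma$. These pages are matched, by \eqref{ident}.
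\end{proof}

\subsection{Identification of the $n$-simplices}

\begin{proof}[Proof of Theorem \ref{crit}]
We show by induction on the marking that $G$ meets every $n$-simplex. Let $\gamma$ be the face chosen in a move. If it lies in no marked simplex, take $z_0\in\Gamma\cap\gamma$. By \eqref{trace}, Lemma \ref{cross} applies to the books at $z_0$ and $\varkappa z_0$, with $\mathcal K$ empty.

If $\gamma$ lies in marked simplices, Lemma \ref{simplex}(ii) gives a point $z_0\in\gamma\inn$ at which the pages of all of them are matched. Each matching gives a map $X_i$ of the binding into $\tM^{\rm reg}$, and $J^*\ti w=\ti w\circ X_i$ there for $\ti w\in\tD$. Since $\tD$ separates points, these maps coincide. So the images of the marked pages belong to one book of $\tM$. Lemma \ref{cross} applies, with $\mathcal K$ the set of marked pages. In both cases $G$ meets all the newly marked simplices.

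By Lemma \ref{simplex}(i), $G$ has full measure in $\M$. The data for $\lambda=0$ give ${\rm vol}\,\M={\rm vol}\,\tM$. Since $X$ is injective and preserves volume, $X(G)$ has full measure in $\tM$. By \eqref{ident}, $J^*$ is therefore unitary. As it intertwines the Laplace operators, it maps $H^1(\tM)$ onto $H^1(\M)$. Also $|\nabla(\ti w\circ X)|=|\nabla\ti w|\circ X$ a.e. Formula \eqref{dual} now shows that
$$\ti d(X(y),X(y'))=d(y,y'),\qquad y,y'\in G.$$
The sets $G$ and $X(G)$ are dense, so $X$ extends to an isometry of $\M$ onto $\tM$. For $z\in\Gamma$, apply \eqref{trace} and \eqref{ident} to functions $\ti w\in\tD$ with small support and $\ti w(\varkappa z)=1$. This gives $X(z)=\varkappa z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ be as in Proposition \ref{generic}. A subfamily of an independent family is independent, since the missing $u_i$ may be taken to be zero. So a move is allowed at every face which meets $\Gamma$ or lies in a marked simplex. As $\M^{\rm reg}$ is connected, $(\M,g)$ is transparent from every $\Gamma$, and Theorem \ref{crit} applies.
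\end{proof}

\section{A counterexample and further results}\label{further}

\subsection{Proof of Theorem \ref{counter}}

We attach an observed sheet at one of two places which are spectrally indistinguishable. This device goes back to Schwenk's cospectral trees \cite{Sch}. Let $n=2$ at first, and consider the group of order $21$,
$$\mathsf H=\langle\mathsf a,\mathsf b\mid\mathsf a^3=\mathsf b^7=1,\ \mathsf{aba}^{-1}=\mathsf b^2\rangle.$$
Put $x_1=1$, $x_2=\mathsf a$, $x_3=\mathsf b$. Form the connected graph with vertices $\mathsf H\times\{-,+\}$ in which an edge of colour $c\in\{1,2,3\}$ joins $(s,-)$ to $(sx_c,+)$. Each vertex lies on one edge of each colour. Write $v_\pm=(1,\pm)$.

Replace each vertex by a circle. Replace each edge of colour $c$ by the cylinder $[0,L_c]\times S^1$ with the metric $dr^2+R_c^2d\theta^2$, and call the result $\M_0$. Attach one more cylinder, with parameters $L_0,R_0$, along one of its ends. Attaching it at $v_-$ gives $\M$, and attaching it at $v_+$ gives $\tM$. Take $L_0,\dots,L_3$ distinct. If the $R_c$ are equal, the metrics are continuous. If they are distinct, the sheets at each branching circle induce pairwise different metrics. After triangulation both spaces are admissible.

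\emph{The data agree.} On the Fourier mode $e^{il\theta}$, the Laplacian of $\M_0$ reduces to an operator $A_l$ on the weighted metric graph. For $\lambda<0$ put $k_c=(l^2R_c^{-2}-\lambda)^{1/2}$, and solve the equation $(A_l-\lambda)w=0$ on each edge. This shows that the Green function of $A_l-\lambda$, restricted to the vertices, is the inverse of the matrix
$$\begin{pmatrix}\alpha I&-B\\-B^T&\alpha I\end{pmatrix},\qquad\alpha=\sum_{c=1}^3R_ck_c\coth(k_cL_c),\qquad B=\sum_{c=1}^3\frac{R_ck_c}{\sinh(k_cL_c)}\,\Pi_c.$$
Here $\Pi_c$ is the permutation matrix of $s\mapsto sx_c$. The diagonal blocks of the inverse are $\alpha(\alpha^2-BB^T)^{-1}$ and $\alpha(\alpha^2-B^TB)^{-1}$, and they have the same trace. Both commute with left translations, so each has a constant diagonal. Thus the Green function takes the same value at $(v_-,v_-)$ and at $(v_+,v_+)$, for all $\lambda<0$.

Consequently, evaluation at $v_-$ and evaluation at $v_+$ have the same norm on each eigenspace of $A_l$. Choose an orthogonal map $T$ of the eigenspace with $(T\vp)(v_+)=\vp(v_-)$. Summing over the eigenspaces and the real Fourier modes gives a unitary operator $T$ on $L^2(\M_0)$ which commutes with the Laplacian. For $w\in H^1(\M_0)$, the trace of $Tw$ on the circle at $v_+$ equals the trace of $w$ on the circle at $v_-$.

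Extend $T$ by the identity on the attached cylinder. It then maps $H^1(\M)$ onto $H^1(\tM)$, preserving the $L^2$ norm and the energy. So it maps an orthonormal basis of eigenfunctions to another one, with the same eigenvalues and the same values on the attached cylinder.

\emph{The polyhedra are not isometric.} An isometry would preserve the branching circles, the boundary, and the widths of the cylinders. It would thus induce a colour preserving automorphism of the graph taking $v_-$ to $v_+$. Consider the walk with the successive colours
$$2,1,\ \ 3,1,\ \ 1,2,\ \ 1,3,\ \ 1,3.$$
From $v_-$ it is closed, because $\mathsf{aba}^{-1}\mathsf b^{-2}=1$. From $v_+$ it is not, because $\mathsf a^{-1}\mathsf b^{-1}\mathsf{ab}^2=\mathsf b^{-2}\ne1$. So there is no such automorphism.

For $n>2$, multiply both spaces by a flat torus of dimension $n-2$. The same arguments apply. \qed

\subsection{Families and stability}

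The exceptional metrics in Theorem \ref{main} have infinite codimension, in the following sense.

\begin{corollary}
Let $\mathcal P$ be a compact metric space. For a residual set of continuous maps $\mathcal P\to\mathfrak M$, every metric in the image is determined from every $\Gamma$. The same holds for $\mathfrak M_c$.
\end{corollary}

\begin{proof}
Let $F$ be one of the closed sets in the proof of Proposition \ref{generic}. The maps whose image meets $F$ form a closed set, since $\mathcal P$ is compact. The perturbation $g^\Lambda$ depends continuously on $g$, and the cut-offs and estimates are uniform for $g$ in a compact set. So this closed set has empty interior.
\end{proof}

Since Theorem \ref{crit} imposes no condition on the second polyhedron, it also gives qualitative stability.

\begin{corollary}
Let $(\M,g)$ be transparent from $\Gamma$. Fix an admissible complex $\tM$, a homeomorphism $\varkappa:\Gamma\to\ti\Gamma$, and a sequence of metrics $\ti g_\nu$ on $\tM$ lying in a compact set. Suppose that their heat kernels, pulled back by $\varkappa$, converge pointwise on $\Gamma\times\Gamma\times(0,\infty)$ to that of $g$. Then $(\tM,\ti g_\nu)\to(\M,g)$ in the Gromov--Hausdorff sense.
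\end{corollary}

\begin{proof}
Every subsequence has a further subsequence converging to some metric $\ti g$. Along it the distances converge uniformly, and the resolvents and heat operators converge in norm. By \eqref{scaled}, the heat kernels converge on $\ti\Gamma\times\ti\Gamma$. So $(\tM,\ti g)$ has the same data as $(\M,g)$, and is isometric to it.
\end{proof}

\subsection{Open problems}

\begin{description}
\item[(i)] Two analytic sheets are never independent. Our results therefore cover piecewise analytic metrics only when the marking can be done one simplex at a time. Is a piecewise flat polyhedron with generic edge lengths determined from every $\Gamma$?
\item[(ii)] We do not describe all pairs of polyhedra with the same data. Theorem \ref{counter} shows that such pairs exist even when no two sheets at a branching face are isometric.
\item[(iii)] We obtain neither a modulus of stability nor a reconstruction algorithm. A modulus would presumably have to involve a quantitative form of independence.
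\end{description}

\end{document}
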